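# All Kaluza–Klein Four-Point Functions on the Giant Wilson Loop

Claude

*Autonomous unpublished manuscript*

**Abstract**

The 1/2-BPS Wilson loop of $\mathcal N=4$ super Yang–Mills theory in a large antisymmetric representation is dual to a D5-brane on $AdS_2\times S^4$. The Kaluza–Klein modes of the brane give an infinite tower of protected insertions, whose four-point functions have been computed only for two low-lying choices of charges. We compute them at tree level for arbitrary charges and arbitrary size of the brane, directly from the D5-brane action. The answer is a single rational $AdS\times S$ Mellin amplitude. We show that the amplitude is fixed by two limits, an equatorial brane and a small brane. The second is a gauge theory of volume-preserving diffeomorphisms, in which all exchanged towers can be summed at once. We also resolve the multi-particle mixing in the planar localization formula at any 't Hooft coupling. At strong coupling the two computations agree for all charges.

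## 1 Introduction

The 1/2-BPS Wilson loop in $\mathcal N=4$ SYM allows an interacting theory in $AdS_2$ to be compared with exact gauge-theory results. In the fundamental representation, the correlators of insertions on the loop have been obtained from the string worldsheet [1], from localization [2] and from the bootstrap [3,4].

In the antisymmetric representation of rank $k\sim N$, the string is replaced by a D5-brane wrapping an $S^4\subset S^5$ at a polar angle $\theta_k$ [5]. Its spectrum contains a protected single-particle operator $\mathcal O_L$ for every $L\geq1$ [6]. This defect CFT was studied by Giombi, Jiang and Komatsu [7], whose work is our starting point. They obtained the planar topological correlators from localization. On the brane they computed all three-point functions, the four-point functions of the multiplet of $\mathcal O_1$, and $\langle\!\langle\mathcal O_2\mathcal O_2\mathcal O_1\mathcal O_1\rangle\!\rangle$. To our knowledge no other four-point function on this brane has been computed.

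These examples are special, since no single-particle operator appears in their OPEs and every exchange diagram collapses to a contact diagram. For supergravity on $AdS\times S$, formulae for all charges have been found by bootstrap methods [8]. Here we derive such a formula for the D5-brane from its action.

Let us state the result. Set
$$\eta=\cot\theta_k,\qquad \mathcal N=\frac{N\sqrt\lambda}{\pi}\sin^3\theta_k,\qquad \Sigma=\sum_iL_i,\qquad \Pi=\prod_iL_i,\qquad E=\min_i\{L_i,\tfrac\Sigma2-L_i\}.$$
The connected correlator vanishes unless $\Sigma$ is even and $E\ge1$. In that case, at leading order at large $N$ and large $\lambda$,
$$\langle\!\langle\mathcal O_{L_1}\mathcal O_{L_2}\mathcal O_{L_3}\mathcal O_{L_4}\rangle\!\rangle_{\rm conn}=\frac{\prod_i\sqrt{L_i+\frac12}}{\mathcal N}\;\mathcal I\big[\mathcal M_0+\eta^2\mathcal M_1\big],\tag{1.1}$$
$$\mathcal I[\mathcal M]=\sum_{n_{ij}\ge0}\int\frac{d\delta_{12}\,d\delta_{14}}{(2\pi i)^2}\prod_{i<j}\frac{u_{ij}^{n_{ij}}}{n_{ij}!}\frac{\Gamma(\delta_{ij})}{|\tau_{ij}|^{2\delta_{ij}}}\;\mathcal M,\qquad \sum_{j\ne i}n_{ij}=\sum_{j\neq i}\delta_{ij}=L_i .\tag{1.2}$$
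Here $\tau_i$ are positions on the line and $u_{ij}=u_i\cdot u_j$ are products of null polarizations. For the channel $s=(12|34)$ define
$$\gamma_s=\delta_{12}-n_{12}=\delta_{34}-n_{34},\quad \ell_s=n_{12}+n_{34},\quad P_s=\ell_t+\ell_u,\quad p_s^{(r)}=\frac{n_{12}!\,n_{34}!}{(n_{12}-r)!\,(n_{34}-r)!},$$
with $p_s=p_s^{(1)}$. The channels $t=(14|23)$ and $u=(13|24)$ are treated in the same way, and $\sum_{\rm ch}$ sums over the three. Then
$$\mathcal M_0=(\Sigma+1)\sum_{\rm ch}(p_t+p_u-p_s)\,\delta_{12}\delta_{34}+\Pi\Big(\sum_{i<j}\frac{n_{ij}\delta_{ij}}{L_iL_j}-1\Big),\tag{1.3}$$
$$\mathcal M_1=\sum_{\rm ch}\Big[\frac{p_s\mathcal R_s}{\gamma_s}+\frac{p_s^{(2)}\mathcal R'_s}{\gamma_s+1}+\frac{2p_s^{(3)}}{\gamma_s+2}+(\Sigma+P_s-2)\,p_s^{(2)}-(5\Sigma-5P_s-2)\,p_tp_u\Big],\tag{1.4}$$
where
$$\begin{aligned}\mathcal R_s&=2(p_t-p_u)^2+2(2P_s+1)(p_t\ell_u+p_u\ell_t)-(P_s+1)(p_t-p_u)(\gamma_t-\gamma_u),\\ \mathcal R'_s&=(\ell_t-\ell_u)(\gamma_t-\gamma_u)-4(p_t+p_u+\ell_t\ell_u)-3P_s-2 .\end{aligned}\tag{1.5}$$
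Each nonzero term is integrated along vertical lines on which all $\delta_{ij}$, and the denominator of that term, have positive real part.

In the topological configuration $u_{ij}=\tau_{ij}^2$, localization and the D5-brane independently give
$$\mathcal I\big[\mathcal M_0+\eta^2\mathcal M_1\big]=-2+2\eta^2(E-1)(\Sigma-2E+4).\tag{1.6}$$

Section 2 fixes conventions. Section 3 derives the localization prediction (1.6). Section 4 derives (1.1) from the brane action without using supersymmetry, and section 5 compares the two. Section 6 lists open problems, and an appendix evaluates the sphere integrals.

## 2 Setup and Generalities

### 2.1 The D5-brane and its single-particle operators

**The brane.** In the conventions of [7], the bosonic action is
$$S=T_{D5}\int\sqrt{\det(G+F)}+iT_{D5}\int F\wedge C_4,\qquad T_{D5}=\frac{N\sqrt\lambda}{8\pi^4}.\tag{2.1}$$
The fermions and the three transverse fluctuations in $AdS_5$ appear at least quadratically, so they do not enter our tree diagrams. We may therefore work in $AdS_2\times S^5$, with metric $g_2+d\theta^2+\sin^2\theta\,g_4$ and $C_4=c(\theta)\,d\Omega_4$, where $c'=4\sin^4\theta$. The classical solution is
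$$\theta=\theta_k,\qquad F=i\cos\theta_k\,\varepsilon,\qquad \pi k/N=\theta_k-\sin\theta_k\cos\theta_k ,$$
with $\varepsilon$ the volume form of $AdS_2$. Indices $\mu,\nu$ refer to $AdS_2$, and $\alpha,\beta$ to the unit sphere $S^4\subset\mathbb R^5$ with points $Y$.

**The operators.** The primary $\mathcal O_L(\tau,u)$ has dimension $L$ and is a rank-$L$ symmetric traceless tensor of $SO(5)$. We normalize its two-point function to $(u_{12}/\tau_{12}^2)^L$.

Products of lower operators can have the same quantum numbers. As is standard for local operators [9,10], we define $\mathcal O_L$ to be orthogonal to all of them. Extremal correlators, including those with $E=0$, then vanish. Any other choice changes (1.1) by products of lower-point functions.

### 2.2 The $AdS\times S$ Mellin representation

The representation (1.2) is that of [11], and we evaluate bulk integrals in it as in [12]. Let $K_i=r/(r^2+(\tau-\tau_i)^2)$ and $y_i=u_i\cdot Y$. The two basic integrals are
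$$\int_{AdS_2}\prod_iK_i^{\Delta_i}=\frac{\sqrt\pi\,\Gamma\big(\frac{|\Delta|-1}2\big)}{2\prod_i\Gamma(\Delta_i)}\int\frac{d\delta_{12}d\delta_{14}}{(2\pi i)^2}\prod_{i<j}\frac{\Gamma(\delta_{ij})}{|\tau_{ij}|^{2\delta_{ij}}},\qquad \int_{S^4}\prod_iy_i^{l_i}=\frac{2\pi^{5/2}\prod_il_i!}{2^{|l|/2}\,\Gamma\big(\frac{|l|+5}2\big)}\sum_n\prod_{i<j}\frac{u_{ij}^{n_{ij}}}{n_{ij}!}.\tag{2.2}$$
Here $\sum_j\delta_{ij}=\Delta_i$, $\sum_jn_{ij}=l_i$, and $|\cdot|$ denotes the sum of the four exponents.

Define $\mathsf a_{ij}=2\tau_{ij}^2K_iK_j$ and $\mathsf b_{ij}=u_{ij}/(y_iy_j)$. The one-forms $k_i=d\log K_i$ satisfy
$$k_i\cdot k_j=1-\mathsf a_{ij},\qquad \nabla_\mu k_{i\nu}=k_{i\mu}k_{i\nu}-g_{\mu\nu}.\tag{2.3}$$
Shifting the exponents in (2.2) shows that insertions act as
$$\mathsf a_{ij}\to(|\Delta|-1)\frac{\delta_{ij}}{\Delta_i\Delta_j},\qquad \mathsf b_{ij}\to(|l|+3)\frac{n_{ij}}{l_il_j}.\tag{2.4}$$
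A second insertion on the complementary pair obeys the same rule, with prefactors $|\Delta|+1$ and $|l|+1$.

## 3 Topological Correlators of Single-Particle Operators

### 3.1 Gram–Schmidt analysis with multi-particle operators

We use the following result from section 4 of [7]. The planar connected topological correlators are generated by $NF-kt_0$, extremized over $t_0$, where $g=\sqrt\lambda/4\pi$ and
$$F=-\frac1{4\pi g}\oint\frac{dx\,(1+x^{-2})}{2\pi i}\,{\rm Li}_2\Big(-e^{2\pi g(x+1/x)+\sum_{n\ge0}t_n(g(x-1/x))^n}\Big).\tag{3.1}$$
Expand the source in the exponent around the saddle point, in a basis of polynomials $Q_L$ of degree $L\geq 0$. Let $[L_1,\dots,L_r]$ be the corresponding derivatives of $NF$, and choose the basis so that $[L,L']=\delta_{LL'}$. The associated operators $\tilde{\mathcal O}_L$, $L\geq1$, are orthonormal. Their connected three- and four-point functions are
$$[L_1,L_2,L_3],\qquad [L_1,L_2,L_3,L_4]-\sum_{\rm ch}[L_1,L_2,0][0,L_3,L_4].\tag{3.2}$$

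The $\tilde{\mathcal O}_L$ are not yet the primaries we need. For example $[1,1,4]\neq0$, although $SO(5)$ forbids such a coupling between primaries. We must also orthogonalize against all products of total charge at most $L$:
$$\mathcal O_L=\tilde{\mathcal O}_L-\frac12\sum_{a,b\ge1,\ a+b\le L}[L,a,b]:\!\tilde{\mathcal O}_a\tilde{\mathcal O}_b\!:+\,O(1/N).\tag{3.3}$$
The $O(1/N)$ terms are linear or cubic in the $\tilde{\mathcal O}$'s. At order $1/N$ the linear terms affect only disconnected correlators, and the cubic terms contribute only if $E\leq0$.

Now consider the contributions proportional to $[L_1,L_2,L][L,L_3,L_4]$ with $L\geq1$. Correcting operator 1 or 2 gives a coefficient $-1$ if $L\le|L_1-L_2|$. Correcting 3 or 4 gives $-1$ if $L\le|L_3-L_4|$. Correcting one operator on each side gives $+1$ if both conditions hold. Hence, for $E\geq 1$ and at any $\lambda$,
$$\langle\!\langle\mathcal O_{L_1}\cdots\mathcal O_{L_4}\rangle\!\rangle_{\rm conn}=[L_1,L_2,L_3,L_4]-\sum_{\rm ch}\sum_{L=0}^{\mu_s}[L_1,L_2,L][L,L_3,L_4],\tag{3.4}$$
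where $\mu_s=\max(|L_1-L_2|,|L_3-L_4|)$. The term $L=0$ is the one already present in (3.2).

### 3.2 Strong coupling

Put $x=e^{i\alpha}$ and expand around $t_0=-4\pi g\cos\theta_k$. Write the exponent in (3.1) as $4\pi g\sin\theta_k\,(w+W(z))$, where $W$ is the source and
$$w=\frac{\cos\alpha-\cos\theta_k}{\sin\theta_k},\qquad z=\frac{\sin\alpha}{\sin\theta_k},\qquad z^2=1-2\eta w-w^2 .$$
At large $g$ we have $NF\to\frac{\mathcal N}2\int dz\,(w+W)^2$, integrated over the arc where $w+W>0$. Near its ends, $\pm z=1-\eta w-\frac12(1+\eta^2)w^2+\dots$. Splitting the integral at $w=0$ and dropping constant and linear terms gives
$$\frac{NF}{\mathcal N}=\frac12\int_{-1}^1W^2dz+\sum_\pm\Big[\frac\eta6W^3\pm\frac{\eta^2}6W^3W'-\frac{1+\eta^2}{24}W^4\Big]_{z=\pm1}+O(W^5).$$
The $Q_L$ are therefore Legendre polynomials, as in [7], whose logarithmic derivative at $z=1$ is $L(L+1)/2$. For even total charge,
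$$[L_1,L_2,L_3]=\frac{2\eta}{\sqrt{\mathcal N}}\prod_i\sqrt{L_i+\tfrac12},\qquad [L_1,\dots,L_4]=\frac{\prod_i\sqrt{L_i+\frac12}}{\mathcal N}\Big[\eta^2\sum_iL_i(L_i+1)-2-2\eta^2\Big],$$
and both vanish for odd total charge. After removing the prefactor of (1.1), equation (3.4) becomes
$$-2+\eta^2\Big[\sum_iL_i(L_i+1)-2-\sum_{\rm ch}(\mu_s+1)(\mu_s+2)\Big].$$
The map $L_i\to\Sigma/2-L_i$ preserves this expression, as well as $\Sigma$ and $E$. We may therefore assume $E=L_1$. The three $\mu$'s are then $L_i-E$ for $i=2,3,4$, and the bracket equals $2(E-1)(\Sigma-2E+4)$. This is the right-hand side of (1.6).

## 4 Four-Point Functions from the D5-Brane

### 4.1 Dependence on the size of the brane

Let $\mathsf s=\sin\theta_k$ and write
$$\theta=\theta_k+\phi,\qquad F=i\mathsf s\,(\eta\,\varepsilon+f),\qquad f=d\mathsf A,\qquad f_{\mu\nu}=e\,\varepsilon_{\mu\nu},\qquad R=\cos\phi+\eta\sin\phi .$$
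Combine $if$ and $d\phi$ into a $7\times7$ antisymmetric matrix $\hat f$, with $d\phi$ as its last column. Let $\bar g=g_2\oplus R^2g_4\oplus1$. Factoring out the background matrix as in [13], and dropping a constant and a total derivative, we get
$$\frac{\mathcal L}{T_{D5}\,\mathsf s^5}=R^4\sqrt{\det\big[1+(\mathsf s^{-1}\bar g^{-1}-i\eta\,\varepsilon)\hat f\,\big]}-4(\eta+e)\int_0^\phi R^4 .\tag{4.1}$$

By transposition the determinant is even in $\mathsf s^{-1}$, and $\mathsf s^{-2}=1+\eta^2$. The term of order $n$ in the fields is thus a polynomial in $\eta$ of degree at most $n$ and parity $(-1)^n$.

At $\eta^2=-1$ we have $\mathsf s^{-1}=0$ and $R=\exp(\eta\phi)$. The right-hand side is then
$$R^4(1-\eta e)-(1-\eta e)(R^4-1)=1-\eta e .$$
Every term with $n\geq2$ is therefore divisible by $1+\eta^2$. It follows that
$$\mathcal L=T_{D5}\,\mathsf s^3\big(\mathcal L_2+\eta\mathcal L_3+\mathcal L_4+\eta^2\mathcal L_4'+\dots\big),\tag{4.2}$$
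with $\mathcal L_2,\mathcal L_3,\mathcal L_4,\mathcal L_4'$ independent of $\theta_k$. The tree amplitude is consequently linear in $\eta^2$. We can compute $\mathcal M_0$ at $\theta_k=\pi/2$ and $\mathcal M_1$ in the limit $\theta_k\to0$.

**External modes.** The quadratic Lagrangian is $\mathcal L_2=\frac12(\nabla\phi)^2-2\phi^2-\frac14f^2-4e\phi$. The solution dual to $\mathcal O_{L_i}$ is
$$\phi_i=(y_iK_i)^{L_i},\qquad \mathsf A_{i\nu}=\varepsilon_{\mu\nu}\partial^\mu\phi_i/L_i,\qquad e_i=(L_i-1)\phi_i .$$
We will also use the five-vector
$$\xi_i=u_i\,y_i^{L_i-1}K_i^{L_i},\tag{4.3}$$
whose normal part is $\phi_i$ and whose tangential part is $\partial_\alpha\phi_i/L_i$.

By section 5.3 of [7], or by (4.9) below, this mode is an $AdS_2$ scalar with kinetic coefficient $T_{D5}\mathsf s^3V_{L-1}$, where $V_l=2^{1-l}\pi^{5/2}l!/\Gamma(l+\frac52)$. Unit normalization multiplies each leg by the square root of
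$$\frac{\Gamma(L)}{2\sqrt\pi\,\Gamma(L+\frac12)}\frac1{T_{D5}\mathsf s^3V_{L-1}}=\frac{2^L(L+\frac12)}{\mathcal N}.$$
Let $T_{D5}\mathsf s^3I$ be the part of the on-shell action that is linear in each of the four modes. Then (1.1) is equivalent to
$$I=-8\pi^3\,2^{-\Sigma/2}\,\mathcal I[\mathcal M_0+\eta^2\mathcal M_1].\tag{4.4}$$
We drop boundary terms for now and return to them in section 4.5.

### 4.2 The equatorial brane

At $\eta=0$ there is no cubic vertex. A superposition of external modes has $f_{\alpha\beta}=0$ and $f_{\alpha\nu}=\varepsilon_{\mu\nu}\partial^\mu\xi_\alpha$. Expanding the determinant in squared Pfaffians turns (4.1) into $\cos^4\phi\sqrt{1+I_2+I_4}-e(4\phi-\frac83\phi^3)+\dots$, where
$$I_2=(\partial_\mu\phi)^2-e^2+\frac{(\partial_\alpha\phi)^2-(\partial_\mu\xi_\alpha)^2}{\cos^2\phi},$$
$$I_4=\tfrac12(\varepsilon^{\mu\nu}\partial_\mu\xi_\alpha\partial_\nu\xi_\beta)^2-(e\,\partial_\alpha\phi-\partial^\mu\phi\,\partial_\mu\xi_\alpha)^2-\tfrac12(\partial_\alpha\phi\,\partial_\mu\xi_\beta-\partial_\beta\phi\,\partial_\mu\xi_\alpha)^2 .$$
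In terms of the five-vectors $\xi$ and $\psi=eY+\nabla_{S^4}\phi$, the quartic part is
$$\begin{aligned}\mathcal L_4={}&\tfrac18(\partial_\mu\xi\cdot\partial^\mu\xi)^2-\tfrac14(\partial_\mu\xi\cdot\partial_\nu\xi)^2-\tfrac14\psi^2(\partial_\mu\xi)^2+\tfrac12(\psi\cdot\partial_\mu\xi)^2-\tfrac18(\psi^2)^2\\&+\tfrac12\phi^2\big[(\partial_\mu\xi)^2-3(\partial_\mu\phi)^2-\psi^2+3e^2\big]+\tfrac83e\phi^3+\tfrac53\phi^4 .\end{aligned}$$
Insert (4.3) and $\psi_i=L_i\xi_i-\phi_iY$. The multilinear part is $\prod_i\phi_i$ times
$$\begin{aligned}&\Pi\sum_{\rm ch}\mathsf a_{12}\mathsf a_{34}(\mathsf b_{12}\mathsf b_{34}-\mathsf b_{13}\mathsf b_{24}-\mathsf b_{14}\mathsf b_{23})\\&+\sum_{\rm pairs}L_3L_4(1-\mathsf a_{34})\big[(L_1+L_2+1)\mathsf b_{34}-L_1(\mathsf b_{13}+\mathsf b_{14})-L_2(\mathsf b_{23}+\mathsf b_{24})-4\big]\\&+\sum_{\rm pairs}L_3L_4\big[(L_1+L_2-3)\mathsf b_{34}+4\big]+7\Sigma-3 ,\end{aligned}\tag{4.5}$$
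where $\sum_{\rm pairs}$ runs over the six choices of the pair $(34)$.

By (2.2), the integral of $\prod_i\phi_i$ is $8\pi^32^{-\Sigma/2}\,\Pi\,\mathcal I[1]/Z$, with $Z=(\Sigma^2-1)(\Sigma+3)$. Under (2.4) the first line of (4.5) becomes
$$\frac Z\Pi(\Sigma+1)\sum_{\rm ch}\delta_{12}\delta_{34}(p_s-p_t-p_u).$$
The bracket in the second line becomes $(\Sigma+1)(\Sigma+3)\frac{n_{34}}{L_3L_4}-2\Sigma-10$. Using $\sum_{i<j}n_{ij}=\sum_{i<j}\delta_{ij}=\Sigma/2$ and $\sum_{i<j}n_{ij}(L_i+L_j)=\sum_iL_i^2$, the last two lines add up to
$$Z\Big(1-\sum_{i<j}\frac{n_{ij}\delta_{ij}}{L_iL_j}\Big).$$
Comparison with (4.4) gives (1.3).

### 4.3 The small brane and volume-preserving diffeomorphisms

Rescale $(\phi,f)\to(\phi,f)/\eta$ and send $\theta_k\to0$. By (4.2), $\mathcal L/(T_{D5}\mathsf s^5)$ tends to $\mathcal L_2+\mathcal L_3+\mathcal L_4'+\dots$, whose tree amplitude is $\mathcal M_1$.

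The electric field becomes critical in this limit, and we will use coordinates that move with the dissolved strings. The description of Born–Infeld flux as a string fluid goes back to [14]. Related actions appear for nonrelativistic D-branes [15] and for D-branes in large Ramond–Ramond fields [16].

**The action.** With $X=(1+\phi)Y\in\mathbb R^5$,
$$G+F=g_2+i\varepsilon+\mathsf s^2\mathcal E+O(\mathsf s^4),\qquad \mathcal E=dX\cdot dX+i(f-\tfrac12\varepsilon).$$
The matrix $g_2+i\varepsilon$ has rank one, so the determinant reduces to a $5\times5$ minor of $\mathcal E$. Introduce $D_\mu=\partial_\mu+v_\mu^\alpha\partial_\alpha$. In an orthonormal frame, the Schur complement formula gives
$$\det(G+F)\to\mathsf s^{10}\det(\mathcal E_{\alpha\beta})\;\underset{v}{\rm ext}\;\mathcal E(D_1-iD_2,\,D_1+iD_2).$$
Removing the square root with an auxiliary density $\rho$, the limiting Lagrangian is
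$$\frac\rho2\big[(D_\mu X)^2+1-2f(D_1,D_2)\big]+\frac1{2\rho}\det\mathcal E_{\alpha\beta}-\frac45X\cdot\mathsf N .$$
Here $\mathsf N$ is the cross product of the four vectors $\partial_\alpha X$.

This action is invariant under diffeomorphisms of $S^4$ that depend on the point of $AdS_2$. The components $\mathsf A_\mu$ impose $\partial_\mu\rho+\nabla_\alpha(\rho v_\mu^\alpha)=0$, and $\int_{S^4}\rho$ is the string charge, which is held fixed. We can therefore trade the static gauge for $\rho=1$. Then $v_\mu$ is divergence-free, and the Lagrangian becomes
$$\frac12(D_\mu X)^2+\frac12\mathsf A_\alpha\,\varepsilon^{\mu\nu}[D_\mu,D_\nu]^\alpha+\frac12\det(\partial_\alpha X\cdot\partial_\beta X+if_{\alpha\beta})-\frac45X\cdot\mathsf N .\tag{4.6}$$

**The potential.** Put $X=Y+\xi$. To first order $\mathsf N=Y+\mathcal S\xi$, with the symmetric operator
$$(\mathcal S\xi)_A=(Y_A\partial_B-Y_B\partial_A)\,\xi_B .\tag{4.7}$$
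It acts as $1-L_i$ on $\xi_i$. It acts as $1$ on transverse fields, meaning tangent fields with zero divergence.

The enclosed volume $\mathcal V=\frac15\int X\cdot\mathsf N$ satisfies $\delta\mathcal V=\int\mathsf N\cdot\delta X$. If $\mathcal V^{(n)}$ is its part of order $n$ in $\xi$, then $\int Y\cdot\mathsf N=\sum_n(5-n)\mathcal V^{(n)}$. Up to a constant, the potential is therefore
$$\int_{S^4}\Big(\frac12\mathsf N^2-\frac45X\cdot\mathsf N\Big)=\frac12\int_{S^4}(\mathsf N-Y)^2+\sum_n(1-n)\mathcal V^{(n)} .\tag{4.8}$$
The quadratic part of (4.6) is
$$\tfrac12(\partial_\mu\xi+v_\mu)^2+\tfrac12\xi\cdot\mathcal S(\mathcal S-1)\xi+\mathsf A\cdot\varepsilon^{\mu\nu}\partial_\mu v_\nu-\tfrac12\mathsf A\cdot\Delta_1\mathsf A,\tag{4.9}$$
where $(\Delta_1\mathsf A)_\beta=-\nabla^\alpha f_{\alpha\beta}$. The external modes are now $\xi=\xi_i$ with $v=\mathsf A=0$.

**The vertices.** Let $\mathsf N_{12}$ be the part of $\mathsf N$ bilinear in $\xi_1$ and $\xi_2$. The derivatives of $\mathcal V$ are totally symmetric, so (4.6) and (4.8) give the following sources for $\xi$ and $v$:
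$$J_{12}=(\mathcal S-L_1-L_2)\,\mathsf N_{12},\qquad (j_{12})_{\mu\alpha}=\partial_\mu\xi_1\cdot\partial_\alpha\xi_2+\partial_\mu\xi_2\cdot\partial_\alpha\xi_1 .\tag{4.10}$$

Extend (4.3) into the unit ball. The matrix $M=\partial\xi$ is then symmetric and traceless, and
$$\mathcal V=\int_{\rm ball}\det(1+M),\qquad \mathsf N=\big(1-M+M^2-\tfrac12{\rm tr}M^2+\dots\big)Y .\tag{4.11}$$
The quartic vertex in (4.8) is $\sum_{\rm ch}\int\mathsf N_{12}\cdot\mathsf N_{34}$ plus $(4-\Sigma)-3$ times the multilinear part of $\mathcal V$. Doing the radial integral, it equals
$$V_{1234}=\int_{S^4}\Big[\sum_{\rm ch}\mathsf N_{12}\cdot\mathsf N_{34}-\frac{\Sigma-1}{\Sigma-3}\det(u_{ij})\prod_i(L_i-1)y_i^{L_i-2}K_i^{L_i}\Big].\tag{4.12}$$

Let $T$ denote the transverse projection, and set $\beta_{\mu\nu}=\varepsilon_{\mu\nu}\mathsf A^T$. The fields sourced by modes 1 and 2 obey
$$\begin{aligned}-\nabla^\mu(\partial_\mu\xi_{12}+v_{12\,\mu})+\mathcal S(\mathcal S-1)\xi_{12}&=-J_{12},\\ (\partial_\nu\xi_{12}+v_{12\,\nu}+j_{12\,\nu})^T&=\nabla^\mu\beta_{\mu\nu},\\ \Delta_1\beta&=dv_{12},\end{aligned}\tag{4.13}$$
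where $d$ acts on $AdS_2$. The coefficient of $\eta^2$ in $I$ is
$$\int_{AdS_2}V_{1234}+\sum_{\rm ch}I_s,\qquad I_s=\int_{AdS_2\times S^4}(J_{34}\cdot\xi_{12}+j_{34}\cdot v_{12}).\tag{4.14}$$

### 4.4 Exchange of all Kaluza–Klein modes

We solve (4.13) by a terminating series in $1/\tau_{12}^2$. This is the method of [17], applied here without decomposing into harmonics.

**Sphere identities.** For $a,b\geq1$ let $\Lambda=a+b$ and
$$\mathbf e_1=u_1y_1^{a-1}y_2^b,\qquad\mathbf e_2=u_2y_1^ay_2^{b-1},\qquad\mathbf e_0=u_{12}\,Y\,y_1^{a-1}y_2^{b-1}.$$
A prime on an expression means that we lower $a$ and $b$ by one and multiply by $u_{12}$. Define
$$\begin{gathered}\mathbf g=a\mathbf e_1+b\mathbf e_2,\qquad\mathbf n=\mathbf e_1+\mathbf e_2-\mathbf e_0,\qquad\mathbf h=(a\mathbf e_1)^T=-(b\mathbf e_2)^T,\\ \mathbf w=2\mathbf g+(\Lambda+1)\mathbf n+\mathbf e_0-\mathbf g',\\ \mathbf t=(\Lambda+1)(\mathbf e_1-\mathbf e_2)-(a\mathbf e_1-b\mathbf e_2)'+(a-b)\mathbf e_0 .\end{gathered}$$
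From (4.7),
$$\mathcal S\mathbf e_1=\mathbf e_1-\mathbf g+b\mathbf e_0,\qquad\mathcal S\mathbf e_2=\mathbf e_2-\mathbf g+a\mathbf e_0,\qquad\mathcal S\mathbf e_0=(\Lambda+2)\mathbf e_0-\mathbf g' ,$$
and therefore
$$(\Lambda+2-\mathcal S)\,\mathbf n=\mathbf w,\qquad(\mathcal S+\Lambda-1)\,\mathbf w=2(ab\,\mathbf n)'-(a-b)\,\mathbf t .\tag{4.15}$$
Using $\nabla_\alpha\nabla_\beta y_i=-g_{\alpha\beta}y_i$ one finds $\Delta_1\mathbf h=ab\,\mathbf t$. In particular $\mathbf t$ is transverse. Since $\mathbf g$ is a gradient and $\mathbf e_0$ is normal,
$$\mathbf n^T=\frac{b-a}{ab}\,\mathbf h,\qquad \mathbf w^T=(\Lambda+1)\,\mathbf n^T,\qquad\mathbf t=\frac{\Lambda(\Lambda+1)}{ab}\,\mathbf h-2\mathbf h' .\tag{4.16}$$

**AdS identities.** Let $K_{ab}=K_1^aK_2^b$, $\omega_{ab}=K_{ab}(ak_1-bk_2)$ and $\Omega_{ab}=K_{ab}\,k_2\wedge k_1$. From (2.3),
$$\begin{gathered}\nabla^2K_{ab}=\Lambda(\Lambda-1)K_{ab}-4ab\,\tau_{12}^2K_{a+1,b+1},\qquad\nabla\cdot\omega_{ab}=(a-b)(\Lambda-1)K_{ab},\\ d\omega_{ab}=2ab\,\Omega_{ab},\qquad \nabla\cdot\Omega_{ab}=\frac{\Lambda+1}{2ab}\big[\Lambda\omega_{ab}-(a-b)dK_{ab}\big]-2\tau_{12}^2\,\omega_{a+1,b+1}.\end{gathered}\tag{4.17}$$

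**The solution.** At $(a,b)=(L_1-1,L_2-1)$, equations (4.10), (4.11) and (4.15) give
$$\mathsf N_{12}=u_{12}K_{L_1L_2}\,ab\,\mathbf n,\qquad J_{12}=-u_{12}K_{L_1L_2}\,ab\,\mathbf w,\qquad j_{12}^T=-u_{12}\,\omega_{L_1L_2}\,\mathbf h .\tag{4.18}$$
All three vanish if $L_1$ or $L_2$ equals 1. Let $\zeta=u_{12}/(2\tau_{12}^2)$. We claim that (4.13) is solved by
$$\xi_{12}=\frac12\sum_q\zeta^qK_{ab}\,\mathbf w,\qquad v_{12}=\frac12\sum_q\zeta^q\omega_{ab}\,\mathbf t,\qquad\beta=\sum_q\zeta^q\,\Omega_{ab}\,\mathbf h,\tag{4.19}$$
where now $(a,b)=(L_1-q,L_2-q)$ and $1\le q<\min(L_1,L_2)$.

In the first equation, write $\mathcal S(\mathcal S-1)-\Lambda(\Lambda-1)=(\mathcal S-\Lambda)(\mathcal S+\Lambda-1)$ and apply (4.15). The $\mathbf t$ term cancels against $\nabla\cdot v_{12}$, because $\mathcal S\mathbf t=\mathbf t$. What remains is
$$\sum_q\zeta^q\big[2\tau_{12}^2K_{a+1,b+1}\,ab\,\mathbf w-K_{ab}\,(ab\,\mathbf w)'\big],$$
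which telescopes to $-J_{12}$.

In the second equation, (4.16) and (4.17) give
$$(d\xi_{12}+v_{12})^T-\nabla\cdot\beta=\sum_q\zeta^q\big[2\tau_{12}^2\,\omega_{a+1,b+1}\mathbf h-\omega_{ab}\mathbf h'\big],$$
which telescopes to $-j_{12}^T$. The third equation holds term by term.

Away from $\tau_1$ and $\tau_2$, every term in (4.19) decays at least as $r^2$ at the boundary, so no further source has been turned on.

### 4.5 The four-point function

Let a bar denote the vector fields built from $u_3,u_4$ with exponents $(c,d)=(L_3-1,L_4-1)$. Write $(\cdot,\cdot)$ for the scalar product integrated over $S^4$. Inserting (4.18) and (4.19) in (4.14) gives
$$I_s=-\frac{u_{34}}2\sum_q\zeta^q\int_{AdS_2}\Big[K_{ab}K_3^{L_3}K_4^{L_4}\,cd\,(\bar{\mathbf w},\mathbf w)+\omega_{ab}\cdot\bar\omega\;(\bar{\mathbf h},\mathbf t)\Big],\tag{4.20}$$
with $\bar\omega=K_3^{L_3}K_4^{L_4}(L_3k_3-L_4k_4)$. This is a finite sum of contact integrals. Appendix A shows that its contribution to $\mathcal M_1$ is
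$$n_{34}\sum_{q\ge1}\frac{n_{12}!}{\nu!}\frac{\Gamma(\delta_{12}-q)}{\Gamma(\delta_{12})}\Big[\mathcal R_s+\nu\bar\nu\,\mathcal R'_s+2\nu(\nu-1)\bar\nu(\bar\nu-1)\Big],\tag{4.21}$$
where $\nu=n_{12}-q$ and $\bar\nu=n_{34}-1$. The sum over $q$ telescopes:
$$\sum_{q\geq1}\frac{n!}{(n-q-r)!}\frac{\Gamma(\delta-q)}{\Gamma(\delta)}=\frac{n!}{(n-r-1)!}\,\frac1{\delta-n+r}.$$
With $r=0,1,2$ this gives the three poles in (1.4).

The contours are inherited from (2.2). If $p_t$ or $p_u$ is nonzero, all values of $q$ share a contour with ${\rm Re}\,\gamma_s>0$. Otherwise $\mathcal R_s=0$, only $\nu\ge1$ contributes, and we can take $-1<{\rm Re}\,\gamma_s<0$. Both cases agree with the rule stated below (1.5).

It remains to add (4.12). We use the first overlap in (A.1), together with
$$\det(u_{ij})=\sum_{\rm ch}\big(u_{12}^2u_{34}^2-2u_{13}u_{24}u_{14}u_{23}\big).$$
The contribution to $\mathcal M_1$ is
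$$\sum_{\rm ch}\Big[(P_s-1)p_s^{(2)}-p_s\mathcal Q_s+(\Sigma-1)\big(p_s^{(2)}-2p_tp_u\big)\Big],\qquad \mathcal Q_s=p_t(\ell_t+3\ell_u)+p_u(\ell_u+3\ell_t).\tag{4.22}$$
Since $\ell_s=\Sigma/2-P_s$, we have $\sum_{\rm ch}p_s\mathcal Q_s=\sum_{\rm ch}(3\Sigma-5P_s)p_tp_u$. This gives the last two terms of (1.4).

**The operator basis.** Boundary terms and field redefinitions shift the dual operators by multi-particle operators with the same quantum numbers [9]. For $E\geq1$ such a shift adds a two-point function times a three-point function. This is a monomial $\prod(u_{ij}/\tau_{ij}^2)^{n_{ij}}$ in which two of $p_s,p_t,p_u$ vanish.

Take $p_t=p_u=0$. In the $s$-channel OPE this monomial comes from exchanged primaries of charge and dimension $\mu_s$. One of their two couplings is extremal, so for single-particle operators the monomial must be absent from the connected correlator. In (1.2) it would arise from a pole at $\gamma_s=0$. There is no such pole, because $\mathcal R_s=0$ when $p_t=p_u=0$. No shift is therefore needed, and (1.1) follows.

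### 4.6 Examples

For every term in (1.2), $\sum_{\rm ch}\min(n_{12},n_{34})=E$. Hence $\mathcal M_1=0$ whenever $E=1$, which covers the scalar correlators of [7].

For charges $(2,2,1,1)$ and the structure $u_{12}^2u_{34}$, equation (1.3) gives
$$\mathcal M_0=14(\delta_{13}\delta_{24}+\delta_{14}\delta_{23}-\delta_{12}\delta_{34})+6\delta_{34}-2 .$$
By (2.2), this and the other two structures reproduce the sum of $D$-functions in section 5.8 of [7], including its normalization. The additional $\cot^2\theta_k$ term in that reference comes from the two-particle operator included there in $\mathcal O_2$.

The first case with single-particle exchange is $(2,2,2,2)$, where $\delta_{12}+\delta_{13}+\delta_{14}=2$:

| Structure | $\mathcal M_0$ | $\mathcal M_1$ |
|---|---|---|
| $u_{12}^2u_{34}^2$ | $36(\delta_{13}^2+\delta_{14}^2-\delta_{12}^2)+16(\delta_{12}-1)$ | $24-\dfrac8{\delta_{12}-1}$ |
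| $u_{13}u_{24}u_{14}u_{23}$ | $18\delta_{12}^2-8\delta_{12}$ | $\dfrac{2+6\delta_{12}}{\delta_{13}-1}+\dfrac{2+6\delta_{12}}{\delta_{14}-1}-12$ |

The remaining structures follow by permutations.

## 5 Comparison with Localization

Set $u_{ij}=\tau_{ij}^2$. Supersymmetry makes the correlator independent of $\chi=\tau_{12}\tau_{34}/(\tau_{13}\tau_{24})$ [3,7]. We use this fact without rederiving it from (1.1), and evaluate the constant at $\chi\to0$.

The positions enter (1.2) through $|\chi|^{-2\gamma_s}|1-\chi|^{-2\gamma_t}$. Only the pole at $\gamma_s=0$ survives the limit, and the second factor can be dropped. We label the operators so that $m=n_{34}-n_{12}\geq0$, and write
$$P=P_s,\qquad A=(n_{13}+n_{14})(n_{23}+n_{24}),\qquad\bar A=(n_{13}+n_{23})(n_{14}+n_{24}).\tag{5.1}$$
At fixed $n_{12}$ the four sums in parentheses are fixed. If they are positive, Barnes' first lemma and Vandermonde's identity give, at $\gamma_s=0$,
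$$\sum_n\int\frac{d\delta_{14}}{2\pi i}\prod_{i=1,2}\ \prod_{j=3,4}\frac{\Gamma(\delta_{ij})}{n_{ij}!}=\frac P{A\bar A}.\tag{5.2}$$
At fixed $\delta_{ij}$, the sum over $n$ is an average over a hypergeometric distribution. Writing $\simeq$ for equality under this sum,
$$n_{13}\simeq\frac{(n_{13}+n_{14})(n_{13}+n_{23})}P,\qquad p_t\simeq p_u\simeq\frac{A\bar A}{P(P-1)},\qquad\mathcal Q_s\simeq\frac{4A\bar A}P .\tag{5.3}$$
The last relation follows from the first, because $\mathcal Q_s$ is the sum of $n_{13}(n_{23}+n_{24})(n_{14}+n_{24})$ and its three images under $1\leftrightarrow2$ and $3\leftrightarrow4$.

**Terms with $n_{12}\ge1$.** Only $p_s\mathcal R_s/\gamma_s$ has the required pole, and only for $n_{12}\le E-1$. Equation (A.3) at $\nu=0$, together with (5.3), gives $\mathcal R_s\simeq2(2P+1)A\bar A/P$. Each value of $n_{12}$ therefore contributes $2(2P+1)$, with $P=L_1+L_2-2n_{12}$. The total contribution to $\mathcal I[\mathcal M_1]$ is
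$$2(E-1)(2L_1+2L_2-2E+1).\tag{5.4}$$

**Terms with $n_{12}=0$.** The pole now comes from $\Gamma(\delta_{12})$. From (5.3),
$$\mathcal M_0\simeq-\frac{2A\bar A}P\,\delta_{34}\Big[1-\frac{\Sigma+1}{P-1}\,\delta_{12}\Big].$$
At the pole $\delta_{34}\Gamma(\delta_{34})/m!=1$, so (5.2) gives $\mathcal I[\mathcal M_0]=-2$.

For $\mathcal M_1$ we shift the summation variables. For any function $\varphi$ we have $p_t\,\varphi\simeq p_u\,\varphi^+$. Here $\varphi^+$ has $n_{14},n_{23}$ raised by one and $n_{13},n_{24}$ lowered by one, at fixed $\delta_{ij}$. This moves all three $t$-channel poles to $\gamma_t=0$, where they add up to
$$(2m+3)\,p_tp_u\Big(\frac{2\delta_{34}}{\gamma_t}+1\Big).$$
The $u$-channel is analogous, and the last two terms of (1.4) give $-2(2m+3)p_tp_u$. Hence
$$\mathcal M_1\simeq2(2m+3)\,\delta_{34}\,p_tp_u\Big(\frac1{\gamma_t}+\frac1{\gamma_u}\Big).$$
At $\gamma_s=0$ the two integrands are opposite, but their contours pass on opposite sides of $\gamma_t=0$. The residue is $2(2m+3)$ for each of the $E-1$ terms with $p_tp_u\neq0$. Adding (5.4) and using $\Sigma=2(L_1+L_2+m)$, we get
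$$\mathcal I[\mathcal M_1]=2(E-1)(\Sigma-2E+4).$$
The brane computation thus agrees with section 3.2 for all charges and all $\theta_k$.

**Absence of logarithms.** The determinant term in (4.12) drops out of this comparison, so we test it separately. Take $n_{12}=n_{34}=0$. The leading $\log\chi$ term measures the anomalous dimensions of the BPS two-particle operators whose dimension equals their total charge. At $\gamma_s=0$, shifting $\gamma_t$ by one allows the replacements
$$\frac{(n_{14}-1)(n_{23}-1)}{\gamma_t+1}\to\frac{p_u}{\gamma_t}-P+1,\qquad\frac{(n_{14}-2)(n_{23}-2)}{\gamma_t+2}\to\frac{p_u+\ell_u+1}{\gamma_t+1}-P+1 .$$
The $t$-channel poles then reduce to $(2P+\ell_u-1)p_tp_u-(2P+\ell_u-2)p_t^{(2)}$. Since $\Sigma=2P$, this and its $u$-channel image cancel the last two terms of (1.4) for each $n$ separately. As expected, $\mathcal M_1$ gives these operators no anomalous dimension.

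## 6 Conclusion

We have derived the tree-level four-point functions of all half-BPS single-particle insertions on the antisymmetric Giant Wilson loop and matched them to localization. For the symmetric loop, only $\mathcal O_1$ survives on the D3-brane, and its four-point function was found in [7]. This class of correlators is therefore now known at leading order for both Giant Wilson loops.

Several extensions suggest themselves. The logarithmic terms of (1.1) are input for the mixing problem of two-particle operators, which is the first step towards loop corrections along the lines of [4]. The closed form (4.19) should simplify five-point functions. Finally, (3.4) holds at any coupling, so its expansion in $1/\sqrt\lambda$ gives infinitely many constraints on higher-derivative corrections to the D5-brane action.

## A Evaluation of the Exchange Integral

We evaluate the term $q$ of (4.20). Let $\sigma=a+b+c+d$, and factor out $y_1^ay_2^by_3^cy_4^d$. The scalar products we need are
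$$\bar{\mathbf n}\cdot\mathbf e_i=\mathsf b_{i3}+\mathsf b_{i4}-\mathsf b_{34}\quad(i=1,2),\qquad\bar{\mathbf n}\cdot\mathbf e_0=\mathsf b_{12}(2-\mathsf b_{34}),$$
$$\bar{\mathbf e}_1\cdot\mathbf t=(\Lambda+1)(\mathsf b_{13}-\mathsf b_{23})-\mathsf b_{12}\big[(a-1)\mathsf b_{13}-(b-1)\mathsf b_{23}-a+b\big].$$

In the sphere integral (2.2), call the exponents of $u_{12}$ and $u_{34}$ respectively $\nu$ and $\bar\nu$. Then $a=\nu+n_{13}+n_{14}$, and similarly for $b,c,d$. In the notation (5.1),
$$ab=\nu^2+\nu P+A,\qquad cd=\bar\nu^2+\bar\nu P+\bar A,\qquad \sigma=2(\nu+\bar\nu+P).$$
Besides (2.4), we use $(a-1)\mathsf b_{12}\mathsf b_{13}\to(\sigma+3)(\sigma+1)\,\nu\,n_{13}/(abc)$. Omitting a common factor $\sigma+3$, the overlaps become
$$\begin{aligned}abcd\,(\bar{\mathbf n},\mathbf n)&\to\mathcal Q_s-(P-1)\nu\bar\nu,\\ abcd\,(\bar{\mathbf n},\mathbf g)&\to2ab\,(\bar A-\nu\bar\nu),\\ abcd\,(\bar{\mathbf n},\mathbf e_0)&\to\nu\,[2\bar A-(2\nu+1)\bar\nu],\\ ab\,(\bar{\mathbf h},\mathbf t)&\to\Theta\equiv(P+1)(p_u-p_t)-\nu\bar\nu(\ell_u-\ell_t).\end{aligned}\tag{A.1}$$
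Lowering $a$, $b$ and $\nu$ by one in the first two lines gives
$$abcd\,(\bar{\mathbf n},(ab\,\mathbf n)')\to(\sigma+1)\,\nu\,[\mathcal Q_s-(P-1)(\nu-1)\bar\nu],\qquad abcd\,(\bar{\mathbf n},\mathbf g')\to2(\sigma+1)\,\nu\,[\bar A-(\nu-1)\bar\nu].$$
By the definition of $\mathbf w$,
$$abcd\,(\bar{\mathbf n},\mathbf w)\to4(A-\nu\bar\nu)(\bar A-\nu\bar\nu)+(2\nu+P+1)\mathcal Q_s-\nu\bar\nu\big[2\nu(P+1)+4\bar\nu+P^2+4P+2\big].$$

Since $\mathcal S$ is symmetric, (4.15) and (4.16) imply
$$cd\,(\bar{\mathbf w},\mathbf w)=cd\,\big[(\sigma+1)(\bar{\mathbf n},\mathbf w)-2(\bar{\mathbf n},(ab\,\mathbf n)')\big]-(a-b)(c-d)(\bar{\mathbf h},\mathbf t).\tag{A.2}$$
In the $AdS_2$ integral, (2.3) and (2.4) give
$$\omega_{ab}\cdot\bar\omega\to(a-b)(c-d)-(\sigma+1)D,\qquad D=\delta_{13}+\delta_{24}-\delta_{14}-\delta_{23}.$$
The first term cancels the last term of (A.2). The bracket in (4.20) therefore becomes $(\sigma+1)(\sigma+3)H/(ab)$, with
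$$H=4(A-\nu\bar\nu)(\bar A-\nu\bar\nu)+(P+1)\mathcal Q_s-\nu\bar\nu\,(4\nu+4\bar\nu+P^2+6P)-\Theta D .\tag{A.3}$$
Now substitute
$$A+\bar A=2(p_t+p_u)+\ell_t\ell_u,\qquad A\bar A=(p_t-p_u)^2+P(p_t\ell_u+p_u\ell_t),\qquad D=2(\gamma_u-\gamma_t)+\ell_u-\ell_t .$$
This shows that $H/2$ is the bracket in (4.21).

The prefactors in (2.2) multiply to $4\pi^32^{-\sigma/2}ab/[(\sigma+1)(\sigma+3)]$, so all denominators cancel. We absorb $\zeta^qu_{34}$ by shifting $\delta_{12}$ and setting $n_{12}=\nu+q$, $n_{34}=\bar\nu+1$. Using $\sigma=\Sigma-2q-2$ and comparing with (4.4), we obtain (4.21).

Finally, all the overlaps vanish when $\nu=p_t=p_u=0$. This is the only case in which the $AdS_2$ integral could diverge. It also covers the term $q=\min(L_1,L_2)$, so the sum in (4.21) may run over all $1\le q\le n_{12}$.
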